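\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\NN}{\mathbb N}\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}\newcommand{\FF}{\mathbb F}\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\cA}{\mathcal A}\newcommand{\cI}{\mathcal I}\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}\newcommand{\cN}{\mathcal N}\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cG}{\mathcal G}
\newcommand{\KK}{\mathsf K}\newcommand{\bR}{\mathbf R}\newcommand{\be}{\mathbf e}
\newcommand{\hX}{\widehat X}\newcommand{\nt}{\mathrm{nt}}\newcommand{\ve}{\varepsilon}
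\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\Ad}{Ad}

\title[Homotopy types of spaces of insulators]{Topological Classification of Non-interacting Insulators: Homotopy Types, Short-Range Hamiltonians and the Mobility Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify disordered free-fermion Hamiltonians on $\ell^2(\ZZ^d)\otimes\CC^N$, and families of them, in all ten Altland--Zirnbauer classes and all dimensions, with $N$ fixed. Chung and Shapiro showed that the path-components of the gapped, spherically-local, bulk-non-trivial Hamiltonians are given by the Kitaev table. We prove that this space is homotopy equivalent to Kitaev's classifying space. We also remove bulk non-triviality: the complete invariant is then a pair of closed subsets of the sphere at infinity, together with a $K$-homology class of their intersection.

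We then replace spherical locality by finite range. With the topology of local convergence under uniform bounds, the gapped finite-range Hamiltonians have the weak homotopy type of the same classifying space, with no stabilization and no non-triviality assumption. So do the local Hamiltonians which are mobility-gapped, in the sense that zero is not an eigenvalue and the Fermi projection is weakly-local. In both cases the strong index is a complete invariant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A topological insulator cannot be deformed to a trivial system without ceasing to insulate. For non-interacting fermions, Kitaev \cite{Kit} predicted the possible phases in each dimension and each Altland--Zirnbauer class \cite{AZ}. His prediction says more than its familiar table of groups. Each entry is $\pi_0$ of one of Bott's classifying spaces, and that space is meant to describe all local Hamiltonians, periodic or not, under a gap or a localization condition. Its higher homotopy groups should classify pumps and other families.

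Chung and Shapiro \cite[Theorem 1.3]{CS3} realized the table as the set of path-components of a space of disordered Hamiltonians with a fixed finite fiber. Their theorem has four restrictions. It computes only $\pi_0$. It assumes bulk non-triviality. Its paths are only spherically-local, so they may contain hopping over arbitrary distances even when their endpoints are nearest-neighbor models. Finally, it requires a spectral gap. We remove the first two restrictions in the norm topology used there. We remove the last two in a topology of local convergence. Some change of topology is forced, since in class A the density of filled states is constant along norm-continuous paths of gapped short-range Hamiltonians.

\subsection{Existing literature}

The work closest to ours is of three kinds.

First, the classification by path-components was developed in \cite{CS1,CS2,CS3}. The underlying algebra is a Paschke dual, whose non-stable $K_1$ has been studied in \cite{Pas,LNS}. For $d=1$ and class A, the components without bulk non-triviality were found in \cite{ACD}. The homotopy type in $d=1$, class AIII, is that of the restricted unitary group \cite{PS}.

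Second, short-range Hamiltonians have been studied in the norm topology through Roe algebras. With bounded fibers one obtains many invariants beyond the table \cite{Kub,KKT}, and with unbounded fibers one recovers the table in $K$-theory \cite{EM}. Yuan and Qi \cite[Conjecture II.1]{YQ} recently formulated Kitaev's prediction for stabilized finite-range Hamiltonians as a conjecture, leaving the choice of topology open. We supply a topology and obtain the predicted homotopy type for the ten on-site classes. We do not treat their point-group symmetries or their particular comparison maps.

Third, deterministic notions of a mobility gap, which hold almost surely under Anderson localization \cite{AG}, were introduced in \cite{EGS,GS,BSS}. Stability of indices in this regime was proved in \cite{Sha,BSS,Sto}. The converse question, whether equal indices force a path, is postponed in \cite{CS1,CS3}.

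We now state our results. Fix $d\ge1$, $N$, and a symmetry class, with the conventions of \cite[Section 5]{CS3}. The symmetries $\Theta,\Xi,\Pi$ act on $\CC^N$, and $\Pi$ has eigenvalues $\pm1$ with equal multiplicity. A \emph{Hamiltonian} is a bounded self-adjoint operator on $\ell^2(\ZZ^d)\otimes\CC^N$ in this class. It is \emph{gapped} if it is invertible and \emph{flat} if $H^2=1$.

Put $s=0,\dots,7$ for AI, BDI, D, DIII, AII, CII, C, CI, and let $\bR_0,\dots,\bR_7$ be
\[
\ZZ\times BO,\quad O,\quad O/U,\quad U/Sp,\quad \ZZ\times BSp,\quad Sp,\quad Sp/U,\quad U/O,
\]
indexed modulo $8$. For A and AIII put $s=0,1$ and use $\bR_0=\ZZ\times BU$, $\bR_1=U$, indexed modulo $2$. The entry of the Kitaev table is $\pi_0(\bR_{s-d})$. For a non-empty compact metric space $Z$, let $\widetilde h_n(Z)$ be its reduced analytic $K$-homology in degree $s+n$, real or complex according to the class. Thus $\widetilde h_{n-1}(\Sph)=\pi_n(\bR_{s-d})$.

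\begin{defn}[spherical locality and supports]\label{def:supp}
Let $\hX$ be multiplication by $\hat x=x/|x|$, with $\hat0=\be_1$. An operator $A$ is \emph{spherically-local} if $[A,f(\hX)]$ is compact for all $f\in C(\Sph)$. For a gapped spherically-local $H$, put $P_\pm=\chi_{(0,\infty)}(\pm H)$ and $\Lambda_I=\chi_I(\hX)$. The \emph{supports} of $H$ are the closed sets
\[
F_\pm(H)=\{z\in\Sph:\ \Lambda_IP_\pm\Lambda_I\text{ is non-compact for every open }I\ni z\}.
\]
\end{defn}

Bulk non-triviality in the sense of \cite{CS3} is the condition $F_+=F_-=\Sph$.

\begin{thm}[all spherically-local insulators]\label{thm:A}
In the norm topology, the space of all gapped spherically-local Hamiltonians is the disjoint union of the open sets $\cI(F_+,F_-)$ of Hamiltonians with given supports. In classes A, AI and AII, the pairs that occur are all pairs of closed sets covering $\Sph$. In the other classes only $F_+=F_-=\Sph$ occurs. Put $Z=F_+\cap F_-$.
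\begin{enumerate}
\item The bulk-non-trivial part $\cI(\Sph,\Sph)$ is homotopy equivalent to $\bR_{s-d}$.
\item If $Z\ne\varnothing$, then for every $n\ge0$ and every base point,
\[
\pi_n\big(\cI(F_+,F_-)\big)\cong\widetilde h_{n-1}(Z).
\]
\item Suppose $Z=\varnothing$, and let $G=U,O,Sp$ in class A, AI, AII respectively. Then $\cI(F_+,F_-)\simeq\bigsqcup_{m\ge0}BG(m)$ if one support is empty. Otherwise $d=1$ and $\cI(F_+,F_-)\simeq\ZZ\times BG$.
\end{enumerate}
\end{thm}

The theorem of \cite{CS3} is the case $n=0$, $Z=\Sph$.

For the second result, write $\jb x=1+|x|$ and
\[
\|A\|_{\mu,\nu}=\sup_{x,y}\|A_{xy}\|\,\jb{x-y}^\mu\jb x^{-\nu}.
\]
As in \cite{BSS}, a bounded $A$ is \emph{local} if $\|A\|_{\mu,0}<\infty$ for all $\mu\in\NN$. It is \emph{weakly-local} if, for some $\nu$, $\|A\|_{\mu,\nu}<\infty$ for all $\mu$. One may always take $\nu=1$, because for $\nu\ge1$
\begin{equation}\label{eq:interp}
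\|A\|_{\mu,1}\le\|A\|^{1-1/\nu}\,\|A\|_{\mu\nu,\nu}^{1/\nu}.
\end{equation}

\begin{defn}[the local topology]\label{def:spaces}
Each of the following spaces consists of the Hamiltonians with $\ker H=0$ for which $\|H\|$ and the listed \emph{constants} are finite. The parameter $\mu$ runs over $\NN$.
\begin{itemize}
\item $\cI^{\rm fin}$: $\|H^{-1}\|$ and the range $\sup\{|x-y|:H_{xy}\ne0\}$.
\item $\cI^{\rm exp}$: $\|H^{-1}\|$ and $\inf\{C>0:\|H_{xy}\|\le Ce^{-|x-y|/C}\text{ for all }x,y\}$.
\item $\cI^{\rm loc}$: $\|H^{-1}\|$ and $\|H\|_{\mu,0}$.
\item $\cI^{\rm mg}$: $\|H\|_{\mu,0}$ and $\|\sgn H\|_{\mu,1}$.
\item $\cI^{\Delta}$, for fixed $\Delta=(-\delta,\delta)$ with $0<\delta\le1$: $\|H\|_{\mu,1}$ and $\sup_g\|g(H)\|_{\mu,1}$. Here $g$ runs over the Borel functions with $|g|\le1$ that are constant on each side of $\Delta$.
\end{itemize}
Call a subset \emph{uniform} if $\|H\|$ and each constant are bounded on it. The \emph{local topology} is the finest topology which induces convergence of matrix elements on every uniform subset.
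\end{defn}

So a path is continuous when each hopping amplitude is continuous and the gap and locality estimates hold uniformly along it. The first three spaces are spectrally gapped. The space $\cI^{\rm mg}$ is defined by the mobility gap condition of \cite{GS}, with the decay rates of \cite{BSS}. In $\cI^\Delta$ a whole window of energies is localized, while $H$ itself need only be weakly-local.

\begin{thm}[short-range and mobility-gapped insulators]\label{thm:B}
Let $\cI$ be any of the five spaces of Definition \ref{def:spaces}. For every finite complex $\Omega$, the strong index is a natural bijection
\[
\cN:[\Omega,\cI]\longrightarrow[\Omega,\bR_{s-d}].
\]
Hence $\cI$ is weakly homotopy equivalent to $\bR_{s-d}$, and the inclusions $\cI^{\rm fin}\subset\cI^{\rm exp}\subset\cI^{\rm loc}\subset\cI^{\rm mg}$ are weak equivalences. In particular, $\pi_0(\cI)$ is the entry of the Kitaev table.
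\end{thm}

For example, two gapped finite-range Hamiltonians with the same strong index are joined on the same Hilbert space by a path of bounded range and uniform gap. Every Hamiltonian in $\cI^{\rm mg}$ is joined within $\cI^{\rm mg}$ to a gapped finite-range one.

\begin{rem}[what is not proved]
The mobility gap of \cite{BSS} requires a local Hamiltonian and a localized window together. Such Hamiltonians, if $\ker H=0$, lie in both $\cI^{\rm mg}$ and $\cI^\Delta$, so Theorem \ref{thm:B} applies to them in either space. We do not prove that a connecting path can be kept in the intersection. Our paths in $\cI^{\rm mg}$ pass through Hamiltonians whose matrix elements tend to zero at infinity, and our paths in $\cI^\Delta$ pass through Hamiltonians that are only weakly-local. We also do not treat paths on which an eigenvalue crosses zero.
\end{rem}

Both proofs identify stable classes by $K$-theory and then make room inside the given Hilbert space to undo the stabilization. For Theorem \ref{thm:A} we follow the scheme of pinning and compression of \cite{CS3}, which is related to Kuiper's argument \cite{Kui}. The new step is a pinning that works for families, for arbitrary supports, and for all classes at once. For Theorem \ref{thm:B} we use the coarse Mayer--Vietoris sequence of \cite{HRY}, as do \cite{Kub,EM}. There are two new steps. All classes with zero strong index can be pushed off to infinity, and the lattice can be dilated continuously, with empty sites arriving from infinity.

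Section \ref{sec:loc} collects the $K$-theory and defines the strong index. Section \ref{sec:supp} studies supports, and Section \ref{sec:sph} proves Theorem \ref{thm:A}. Section \ref{sec:short} proves Theorem \ref{thm:B} for spectral gaps, and Section \ref{sec:mg} proves it for mobility gaps.

\section{Locality and symmetry}\label{sec:loc}

Throughout, $\Omega$ is a finite simplicial complex and $\NN=\{0,1,\dots\}$. The spaces $\ell^2(S)$ and $C(\Omega)$, and the algebras of lattice operators, are real. A lattice operator $A$ acts on $\ell^2(S)\otimes_\RR\CC^N$ as $A\otimes1$.

\subsection{Symmetry and re-dimerization}

Let $B^0$ consist of the complex matrices on $\CC^N$ commuting with all the symmetries present. Let $B^1$ consist of those commuting with $\Theta$ and anticommuting with $\Xi$ and $\Pi$, whichever are present. The external direct sum $B=B^0\oplus B^1$ is a graded real $C^*$-algebra. An operator is \emph{even} or \emph{odd} if its matrix elements lie in $B^0$ or $B^1$. Hamiltonians are the odd self-adjoint operators.

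The space $B^1$ contains a unitary $b$: take $1$ in classes A, AI, AII, take $i$ in classes D, C, and take a symmetric exchange of the two chiral subspaces otherwise. Group the sites into blocks $4q+\{0,1,2,3\}^d$. This changes $\hX$ by a compact operator, and $\jb x$ and $\jb{x-y}$ by bounded factors, so it preserves all our spaces. On the enlarged fiber we have the anticommuting odd self-adjoint unitaries
\[
E=\begin{pmatrix}0&b^*\\b&0\end{pmatrix}\otimes\sigma_z\otimes1,\qquad
E'=\begin{pmatrix}0&b^*\\b&0\end{pmatrix}\otimes\sigma_x\otimes1 .
\]
We use this fiber from now on, and also write $E$ for the on-site Hamiltonian $1\otimes E$ on any set of sites. It has both eigenvalues $\pm1$, and is homotopic to $-E$ through $E'$.

\subsection{$K$-theory}

For a real $C^*$-algebra $\cA$, put $\KK_n(\cA)=KO_{s+n}(\cA)$ in the real classes and $\KK_n(\cA)=K_{s+n}(\cA\otimes\CC)$ in the complex ones. Then $\KK_{-d}(C(\Omega))=[\Omega,\bR_{s-d}]$. We use three standard facts.

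\smallskip\noindent\textbf{(K1)} Let $\cG_m(\cA)$ be the set of invertible self-adjoint elements $E+a$ with $a\in M_m(\cA)\otimes B^1$. Under the maps $H\mapsto H\oplus E$,
\[
\varinjlim_m\pi_0\,\cG_m(\cA)\cong\KK_0(\cA),
\]
naturally in $\cA$ and with $\oplus$ as addition. For unital $\cA$ this is van Daele's description of $K$-theory \cite{vD,Roe,Kel}, since $B$ is a matrix algebra over the Clifford algebra of the class; see \cite[Section 5]{CS3}. The general case follows by unitization. Indeed, the scalar part of a flat element or homotopy is normalized to $E$ by conjugating with a path of even scalar unitaries. This leaves a conjugation by a unitary $u$ commuting with $E$, and $u\oplus u^*$ is connected to $1$ through such unitaries.

\smallskip\noindent\textbf{(K2)} For closed ideals $J^\pm$ of a $C^*$-algebra there is a natural exact sequence \cite{HRY}
\[
\bigoplus_\pm\KK_n(J^\pm)\to\KK_n(J^++J^-)\xrightarrow{\ \partial\ }\KK_{n-1}(J^+\cap J^-)\to\bigoplus_\pm\KK_{n-1}(J^\pm).
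\]
It is a formal consequence of the long exact sequence, so it holds in the real case too.

\smallskip\noindent\textbf{(K3)} Let $Z\neq\varnothing$ be compact and metrizable. Suppose $C(Z)$ acts unitally on a separable Hilbert space and no non-zero function acts compactly. Then its essential commutant $\mathcal D$ has $\KK_n(\mathcal D)\cong\widetilde h_{n-1}(Z)$. This is Paschke duality; see \cite[Chapter 5]{HR} and \cite[Proposition 4.2]{Roe}.

\smallskip
For an isometry $v$ between lattice Hilbert spaces, $\Ad v$ acts on Hamiltonians by
\[
v_*H=E+v(H-E)v^*=vHv^*+(1-vv^*)E .
\]
This operation preserves the gap, up to adding the eigenvalues $\pm1$.

\begin{lem}\label{lem:iso}
Let $v,v'$ be isometries such that $v\cA v^*$, $v\cA v'^*$ and $v'\cA v'^*$ lie in $\cA'$. Then $\Ad v$ and $\Ad v'$ induce the same map $\KK_*(\cA)\to\KK_*(\cA')$.
\end{lem}
\begin{proof}
Conjugation by the column $(\cos\theta\,v,\ \sin\theta\,v')$ is a homotopy of homomorphisms into $M_2(\cA')$.
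\end{proof}

\begin{lem}\label{lem:brown}
Let $Y$ be a space, $h$ a cohomology theory, and $\cN:[\Omega,Y]\to h^0(\Omega)$ a bijection natural in $\Omega$. Then $\pi_n(Y,y)\cong h^{-n}(\mathrm{pt})$ for all $n$ and $y$. If $h^0=[\,\cdot\,,\bR]$ for a countable complex $\bR$, then $Y$ is weakly equivalent to $\bR$.
\end{lem}
\begin{proof}
For $n\ge1$, send a based map $f$ to $\cN(f)-\cN(y)\in\widetilde h^0(\mathbb S^n)$. This is additive, by naturality under the pinch map. It is onto, because a map into the component of $y$ is homotopic to a based one. It is injective, because a freely null-homotopic map is trivial in $\pi_n$.

Exhaust $\bR$ by finite subcomplexes. Their inclusions correspond under $\cN$ to maps into $Y$ that are compatible up to homotopy. By homotopy extension these assemble to $\varphi:\bR\to Y$ with $\cN(\varphi\circ f)=[f]$ for all $f:\Omega\to\bR$. By the first part, $\varphi$ is a weak equivalence.
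\end{proof}

\subsection{Spherically-local operators on lattices}

A \emph{lattice} is a countable set $S$ with a map $S\to\Sph$, $x\mapsto\hat x$. Subsets and disjoint unions of lattices are lattices. Let $\cL(S)$ be the algebra of spherically-local operators on $\ell^2(S)$, and let $\Lambda_T$ project onto a subset $T$. Let $\partial S$ be the set of $z\in\Sph$ every neighborhood of which contains $\hat x$ for infinitely many $x$. Then $\dist(\hat x,\partial S)\to0$ on $S$.

Moving each $\hat x$ to a nearest point of $\partial S$ changes $\hX$ by a compact operator. So (K3) gives
\begin{equation}\label{eq:paschke}
\KK_n(\cL(S))\cong\widetilde h_{n-1}(\partial S)\qquad(\partial S\ne\varnothing).
\end{equation}

\begin{lem}[matching]\label{lem:match}
If $\partial S=\partial S'=Z\ne\varnothing$, there is a bijection $S\to S'$ whose unitary intertwines the operators $\hX$ modulo compacts. If also $S\subset S'$, then $\cL(S)\to\cL(S')$ induces an isomorphism on $\KK_*(C(\Omega)\otimes\cdot\,)$.
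\end{lem}
\begin{proof}
Enumerate both lattices. At step $n$ take the first unmatched site $x$ of $S$ or of $S'$, alternately. Match it with an unmatched site $y$ of the other lattice such that $|\hat x-\hat y|\le\dist(\hat x,Z)+1/n$. These distances tend to zero. For the second claim, compare the inclusion with this unitary by Lemma \ref{lem:iso}.
\end{proof}

Fix an ambient lattice with boundary $\Sph$ and algebra $\cL$. For closed $Z\subset\Sph$, let $\cL_Z$ be the ideal of $A\in\cL$ such that $f(\hX)A$ is compact whenever $f|_Z=0$. Thus $\cL_\varnothing=\cK$, the compact operators. For $Z\ne\varnothing$ it suffices to test $f=\dist(\cdot,Z)$. We have
\[
\cL_Z\cap\cL_{Z'}=\cL_{Z\cap Z'},\qquad \cL_Z+\cL_{Z'}=\cL_{Z\cup Z'} .
\]
The first identity holds because a function vanishing on $Z\cap Z'$ is a sum of functions vanishing on $Z$ and on $Z'$. For the second, split the sites according to which of $Z,Z'$ is nearer to $\hat x$.

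\begin{lem}[exhaustion]\label{lem:exh}
Let $\mathcal C\subset\cL_Z$ be norm-compact and $\ve>0$. There is a subset $S$ with $\partial S=Z$ such that $\|\Lambda_S^\perp A\|+\|A\Lambda_S^\perp\|\le\ve$ for all $A\in\mathcal C$.
\end{lem}
\begin{proof}
The case $Z=\varnothing$ is clear. Otherwise let $O_m=\{x:2^{-m}<\dist(\hat x,Z)\le2^{1-m}\}$ for $m\ge0$. The operators $\Lambda_{O_m}A$ and $A\Lambda_{O_m}$ are compact. Removing a finite set $D_m$ from $O_m$ makes their norms at most $2^{-m-2}\ve$, uniformly on $\mathcal C$. Let $S$ be the union of the $D_m$, of $\{x:\hat x\in Z\}$, and of any subset with boundary $Z$.
\end{proof}

Hence $\cL_Z$ is the closure of the directed union of the $\cL(S)$ with $\partial S=Z$. For $Z\ne\varnothing$, Lemma \ref{lem:match} and \eqref{eq:paschke} give $\KK_n(\cL_Z)\cong\widetilde h_{n-1}(Z)$.

\subsection{The strong index}

Let $Y_j=\RR^j\times\{0\}\subset\RR^d$ and $Y_j^\pm=\{x\in Y_j:\pm x_j\ge0\}$. Apply (K2) to the ideals of the hemispheres $Y_j^\pm\cap\Sph$, for $j=d,\dots,1$. These ideals have zero $K$-theory, since hemispheres are contractible. By induction over cells the same holds after tensoring with $C(\Omega)$. We obtain an isomorphism
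\begin{equation}\label{eq:index}
\cN=\partial^d:\KK_0(C(\Omega)\otimes\cL)\xrightarrow{\ \cong\ }\KK_{-d}(C(\Omega)),
\end{equation}
which we call the \emph{strong index}. For $\Omega$ a point the target is $0$, $\ZZ_2$ or $\ZZ$. The index of \cite{CS3} is also an isomorphism onto this group, so the two agree up to sign and the choice of reference Hamiltonian.

\section{Supports at infinity}\label{sec:supp}

Definition \ref{def:supp} makes sense on any lattice $S$. Let $\cI^\nt(S)$ be the space of gapped spherically-local Hamiltonians on $S$ with $F_+=F_-=\partial S$.

\begin{lem}\label{lem:supp}
The supports are locally constant in norm and satisfy $F_+\cup F_-=\partial S$. If $\Xi$ or $\Pi$ is present, then $F_+=F_-$.
\end{lem}
\begin{proof}
The operator $\Lambda_IP_\pm\Lambda_I$ is compact iff $\Lambda_IP_\pm$ is. So $z\notin F_\pm$ iff $f(\hX)P_\pm$ is compact for some continuous $f$ with $f(z)\ne0$. This condition is invariant under conjugation by spherically-local unitaries, and nearby projections are so conjugate. The other claims follow because $P_++P_-=1$, and because $\Xi$ and $\Pi$ exchange $P_\pm$ and commute with $\Lambda_I$.
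\end{proof}

Fix a pair $(F_+,F_-)$ allowed by this lemma on $\ZZ^d$, and put $Z=F_+\cap F_-$. Choose $S_0\subset\ZZ^d$ with $\partial S_0=Z$ which contains every $x$ with $\hat x\in Z$. Define an on-site Hamiltonian $H_0$ to be $E$ on $S_0$. Off $S_0$, let it be $+1$ where $\hat x\notin F_-$ and $-1$ where $\hat x\notin F_+$.

Let $S\supset S_0$ have boundary $Z$. A small cone around a direction outside $Z$ meets $S$ in a finite set. Hence the supports of $H_0|_{S^c}$ lie between $F_\pm\setminus Z$ and $F_\pm$, and we get a map
\begin{equation}\label{eq:jS}
j_S:\cI^\nt(S)\to\cI(F_+,F_-),\qquad H\mapsto H\oplus H_0|_{S^c}.
\end{equation}
In particular $H_0\in\cI(F_+,F_-)$, so every allowed pair occurs.

\begin{lem}\label{lem:diff}
If $H\in\cI(F_+,F_-)$ is flat, then $H-H_0\in\cL_Z\otimes B^1$.
\end{lem}
\begin{proof}
Let $z\notin F_\mp$. For $f$ supported near $z$, both $f(\hX)(H\mp1)$ and $f(\hX)(H_0\mp1)$ are compact. Every point outside $Z$ is of this kind, so a partition of unity finishes the proof.
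\end{proof}

\begin{example}
In class A with $d=3$, take $F_+=\mathbb S^2$ and $F_-$ the equator. This describes a film in vacuum, and Theorem \ref{thm:A} gives $\pi_0=\ZZ$. More generally, $Z\cong\mathbb S^{j-1}$ reproduces column $j$ of the table. Other groups occur too: $Z=\mathbb{RP}^2\subset\mathbb S^4$ gives $\pi_0=\ZZ_2$ in class A.
\end{example}

\section{The classification of spherically-local Hamiltonians}\label{sec:sph}

All families in this section are norm-continuous. The segment from $H$ to $\sgn H$ lets us flatten families and homotopies. We first deduce Theorem \ref{thm:A} from the next proposition, which is proved in Section \ref{sec:tech1}.

\begin{prop}[pinning a family]\label{prop:pin}
Let $(H_\omega)_{\omega\in\Omega}$ be a family of gapped spherically-local Hamiltonians on a lattice $S$. Let $Z\ne\varnothing$ be a closed set contained in both supports of every $H_\omega$. Then there is $T\subset S$ with $\partial T=Z$ such that the family is homotopic to a flat one satisfying $H_\omega\Lambda_T=E\Lambda_T$ for all $\omega$.
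\end{prop}

\subsection{The proof of Theorem \ref{thm:A}}

\begin{prop}\label{prop:bulk}
If $\partial S\ne\varnothing$, the map $[\Omega,\cI^\nt(S)]\to\KK_0(C(\Omega)\otimes\cL(S))$ is a bijection.
\end{prop}
\begin{proof}
By (K1), any class is represented by a family $G$ on a disjoint union $S^{\sqcup m}$ of copies of $S$. The family $G\oplus E$ on $S^{\sqcup(m+1)}$ has both supports equal to $\partial S$. Transport it to $S$ by Lemma \ref{lem:match}. By Lemma \ref{lem:iso} its class is unchanged. This proves surjectivity.

Let two families $H^0,H^1$ have the same class. Proposition \ref{prop:pin}, applied over $\Omega\sqcup\Omega$, lets us assume that both equal $E$ on the same set $T$ with $\partial T=\partial S$. By (K1), $H^0\oplus E$ and $H^1\oplus E$ are homotopic on $S\sqcup S^{\sqcup m}$ for some $m$. Match $T\sqcup S^{\sqcup m}$ with $T$ by Lemma \ref{lem:match}, and extend by the identity on $S\setminus T$. The resulting unitary carries $H^i\oplus E$ to $H^i$. It therefore gives a homotopy on $S$, which stays in $\cI^\nt(S)$ by Lemma \ref{lem:supp}.
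\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The decomposition into open sets was established in Section \ref{sec:supp}. These are open subsets of a Banach space, so they have the homotopy type of CW complexes. Thus (1) follows from Proposition \ref{prop:bulk}, \eqref{eq:index} and Lemma \ref{lem:brown}.

For general supports we claim that the maps \eqref{eq:jS} give a bijection
\begin{equation}\label{eq:colim}
\varinjlim_{S\supset S_0,\ \partial S=Z}[\Omega,\cI^\nt(S)]\longrightarrow[\Omega,\cI(F_+,F_-)].
\end{equation}
Take a flat family $H$. If $Z\ne\varnothing$, first pin it on a set $T$ with $\partial T=Z$; otherwise let $T=\varnothing$. By Lemmas \ref{lem:diff} and \ref{lem:exh}, there is $S\supset S_0\cup T$ with $\partial S=Z$ such that
\[
H^S=H_0+\Lambda_S(H-H_0)\Lambda_S
\]
is within $1/2$ of $H$. The segment from $H$ to $H^S$ is gapped. The restriction of $H^S$ to $S$ equals $E$ on $T$, so it lies in $\cI^\nt(S)$. Hence \eqref{eq:colim} is onto.

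Next take a flat homotopy between two families in the image of $j_S$, and truncate it in the same way at a large $S'\supset S$, without pinning. The endpoints do not change. The restricted homotopy starts in $\cI^\nt(S')$, so it stays there. Hence \eqref{eq:colim} is injective.

Suppose $Z\ne\varnothing$. Under Proposition \ref{prop:bulk}, the transition map from $S$ to $S'$ becomes
\[
\xi\mapsto\iota_*\xi+[E|_S\oplus H_0|_{S'\setminus S}],
\]
where $\iota:\cL(S)\to\cL(S')$ is the inclusion. This is a bijection by Lemma \ref{lem:match}. So $[\Omega,\cI(F_+,F_-)]\cong\KK_0(C(\Omega)\otimes\cL(S_0))$, naturally in $\Omega$. Now (2) follows from Lemma \ref{lem:brown} and \eqref{eq:paschke}.

If $Z=\varnothing$, the sets $S$ are finite. The flat Hamiltonians on $S$ form the full Grassmannian over $\CC$, $\RR$ or $\mathbb H$. The transition maps add empty states in the directions $F_+$ and filled states in the directions $F_-$. The union of these Grassmannians is the space stated in (3). Truncation fixes each of them once $S$ is large, so the inclusion of the union is a weak equivalence.
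\end{proof}

\subsection{Technical lemmas}\label{sec:tech1}

\begin{lem}[a copy of $E$ in a given direction]\label{lem:copy}
Let $H$ be flat and spherically-local, let $z\in F_+(H)\cap F_-(H)$, and let $\ve>0$. Then there is an even isometry $w:\CC^N\to\ell^2(S)\otimes\CC^N$ with $\|Hw-wE\|<\ve$. It can be supported on finitely many sites, all with $|\hat x-z|<\ve$ and outside any prescribed finite set.
\end{lem}
\begin{proof}
Say that a bounded sequence $\psi_n$ \emph{concentrates at} $z$ if it tends weakly to zero and $(f(\hX)-f(z))\psi_n\to0$ for all continuous $f$. Spherically-local operators preserve this property. It suffices to find even maps $w_n$ concentrating at $z$ with $w_n^*w_n\to1$ and $Hw_n-w_nE\to0$. For large $n$ we then cut $w_n$ off to a suitable finite set and take its polar part.

In classes A, AI and AII, the symmetric operators are the $\FF$-linear operators on an $\FF$-Hilbert space, with $\FF=\CC,\RR,\mathbb H$. Let $0\le f\le1$ equal $1$ near $z$, and choose $g$ with $fg=g$ and $g(z)\ne0$. In the Calkin algebra, $P_\pm g(\hX)$ is non-zero and is fixed by multiplication with $P_\pm f(\hX)P_\pm$. So $1$ is in the essential spectrum of the latter operator. Shrinking the support of $f$ and using Weyl sequences, we get unit vectors in the range of $P_\pm$ concentrating at $z$. Let $w_n$ send an eigenbasis of $E$ to asymptotically orthogonal terms of these two sequences, with matching signs.

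In the other seven classes, each self-adjoint $b\in B^1$ satisfies $u^*bu=-b$ for some unitary $u\in B^0$. In the chiral classes take $u=\Pi$ or $i\Pi$, whichever is even. In classes D and C, let $\psi_j$ be an orthonormal eigenbasis for the positive spectrum of $b$. Put $u\psi_j=\Xi\psi_j$, $u\Xi\psi_j=\Xi^2\psi_j$, and $u=1$ on $\ker b$.

Choose distinct sites $x_n$ with $\hat x_n\to z$. After passing to a subsequence, $H_{x_nx_n}\to b$ for some $b$, and $H_{x_nx_{n+1}}\to0$. With $u$ as above, put
\[
v_n=\frac{\delta_{x_n}\otimes1+\delta_{x_{n+1}}\otimes u}{\sqrt2},\qquad w_n=\frac{v_n+Hv_nE}{\sqrt2}.
\]
Then $w_n$ is even, concentrates at $z$, and satisfies $Hw_n=w_nE$. Since $v_n^*Hv_n\to(b+u^*bu)/2=0$, we also have $w_n^*w_n\to1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pin}]
Flatten the family. Let $n=\dim\Omega$ and fix $\eta>0$ with $2\eta\sqrt{n+1}\le1/3$. Subdivide $\Omega$ so that its barycentric coordinates $\lambda_a$, indexed by the vertices $a$, satisfy $\|H_\omega-H_a\|\le\eta$ whenever $\lambda_a(\omega)>0$.

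Choose a sequence $(z_j)_{j\ge1}$ in $Z$ every tail of which is dense. By Lemma \ref{lem:copy}, choose recursively sites $t_j$ and finitely supported even isometries $w_{j,a}$ with
\[
\|H_aw_{j,a}-w_{j,a}E\|\le2^{-j}\eta .
\]
We require that $t_j$ and the support of $w_{j,a}$ have directions within $1/j$ of $z_j$, and that all these sites and supports be mutually disjoint. The set $T=\{t_j\}$ has boundary $Z$.

Let $w_a$ be the partial isometry which acts as $w_{j,a}$ on the fiber over $t_j$ and vanishes off $T$. It is spherically-local, because $[f(\hX),w_a]$ is an orthogonal sum of finite blocks whose norms tend to zero. Also $\|H_aw_a-w_aE\|\le\eta$. The ranges of the $w_a$ are orthogonal to each other and to the range of $\Lambda_T$. Therefore
\[
w_\omega=\sum_a\sqrt{\lambda_a(\omega)}\,w_a
\]
satisfies $w_\omega^*w_\omega=\Lambda_T$ and $\Lambda_Tw_\omega=0$. At most $n+1$ terms are non-zero, so
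\[
\|H_\omega w_\omega-w_\omega E\|\le2\eta\sqrt{n+1}\le1/3 .
\]

The even spherically-local unitaries $R_\theta=\exp\theta(w_\omega^*-w_\omega)$ satisfy $R_\theta w_\omega=\cos\theta\,w_\omega+\sin\theta\,\Lambda_T$. Conjugating by them deforms $H_\omega$ to $H'_\omega=R_{\pi/2}H_\omega R_{\pi/2}^*$, and $\|H'_\omega\Lambda_T-E\Lambda_T\|\le1/3$. Hence the flat Hamiltonian $H'_\omega$ is within $2/3$ of $\Lambda_T^\perp H'_\omega\Lambda_T^\perp+E\Lambda_T$. Follow the segment between the two, and flatten.
\end{proof}

\section{The classification of short-range Hamiltonians}\label{sec:short}

A map from $\Omega$ to a space of Definition \ref{def:spaces} is continuous iff its matrix elements are continuous and its image is uniform. Only the necessity of uniformity needs proof. If a constant tended to infinity along a sequence in the image, that sequence would meet every uniform set in a finite set. It would then be an infinite closed discrete subset of a compact set, which is impossible.

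We prepare for the mobility gap at the same time. Let $\cR$ be one of two classes of non-decreasing functions $r:[0,\infty)\to[1,\infty)$:
\[
\cR_{\rm b}=\{r\text{ bounded}\},\qquad \cR_{\rm s}=\{r(t)=O(t^\ve)\text{ for every }\ve>0\}.
\]
Each is closed under sums, products and the substitutions $t\mapsto C\jb t$. Every member has a concave majorant in its class; in $\cR_{\rm s}$ take $\inf_{0<\ve\le1}C_\ve\jb t^\ve$. We often use that $|x-y|\le r(|x|)$ makes $\jb x$ and $\jb y$ comparable.

Let $\Gamma=\ZZ^d\times\NN$, and identify $\ZZ^d$ with the layer $m=0$. A bounded family $(a_\omega)_{\omega\in\Omega}$ of operators on $\ell^2(\Gamma)$ is \emph{controlled} if its matrix elements are continuous and, for some $r\in\cR$, the element between $(x,m)$ and $(y,m')$ vanishes unless
\[
|x-y|,\ m,\ m'\ \le\ r(|x|).
\]
It is \emph{supported near} $Y\subset\RR^d$ if we may also require $\dist(x,Y)\le r(|x|)$. Controlled families form a $*$-algebra. Let $\cA(\Omega)$ be its closure in the norm $\sup_\omega\|a_\omega\|$. A family of Hamiltonians $H$ is called controlled if $H-E$ is, and gapped if $\sup_\omega\|H_\omega^{-1}\|<\infty$. Hamiltonians on $\ZZ^d$ are extended to $\Gamma$ by $E$.

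Let $\cA_j$ and $\cA_j^\pm$ be the closed ideals of $\cA(\Omega)$ generated by the families supported near $Y_j$ and $Y_j^\pm$. Then
\[
\cA_d=\cA,\qquad \cA_j^++\cA_j^-=\cA_j,\qquad \cA_j^+\cap\cA_j^-=\cA_{j-1},\qquad \cA_0=C(\Omega)\otimes\cK .
\]
For the sum, split the sites by the sign of $x_j$. The intersection is the closed span of the products, and a point within $r$ of both $Y_j^\pm$ is within $2r$ of $Y_{j-1}$. For the last identity, only finitely many $(x,m)$ satisfy $|x|,m\le r(|x|)$. So (K2) defines
\[
\cN=\partial^d:\KK_0(\cA(\Omega))\to\KK_{-d}(C(\Omega)).
\]

For $\Omega$ a point this is the strong index \eqref{eq:index}. To see this, give $(x,m)$ the direction $\hat x$. For controlled $a$, the row and column sums of $[\hX_i,a]$ at $(x,m)$ are $O(r(|x|)^{d+2}/\jb x)$, so this commutator is compact by the Schur test. If $a$ is supported near a cone $Y$, it lies in $\cL_{Y\cap\Sph}$. The two indices now agree by naturality of (K2). For the same reason, $\cN$ is compatible with $\cR_{\rm b}\subset\cR_{\rm s}$.

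The following two propositions are proved in Section \ref{sec:tech2}.

\begin{prop}[pushing to infinity]\label{prop:push}
The map $\cN$ is onto. Two classes $\xi_0,\xi_1$ have the same index iff some $\zeta\in\KK_0(\cA(\Omega\times[0,1]))$ restricts to $\xi_0$ and $\xi_1$ at the two ends.
\end{prop}

\begin{prop}[dilation]\label{prop:dil}
Let $r\in\cR$ and $\Gamma_r=\{(x,m):m\le r(|x|)\}$. There are isometries $V_t$ of $\ell^2(\ZZ^d)$, for $t\in[0,1]$, and an isometry $\widetilde V:\ell^2(\Gamma_r)\to\ell^2(\ZZ^d)$ such that:
\begin{enumerate}
\item $V_0=1$, and $\widetilde V$ restricts to $V_1$ on the layer $m=0$;
\item if $a$ is controlled, then $(V_t\otimes1)a(V_t\otimes1)^*$ is controlled over $\Omega\times[0,1]$;
\item if $a$ is controlled and supported on $\Gamma_r$, then $\widetilde Va\widetilde V^*$ and $\widetilde Va(V_1\otimes1)^*$ are controlled.
\end{enumerate}
\end{prop}

\subsection{The proof of Theorem \ref{thm:B} for spectral gaps}

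\begin{thm}\label{thm:ctrl}
Consider controlled gapped families on $\ell^2(\ZZ^d)\otimes\CC^N$ over $\Omega$, modulo such families over $\Omega\times[0,1]$. For either choice of $\cR$, the index $\cN$ is a bijection from these classes onto $\KK_{-d}(C(\Omega))$.
\end{thm}
\begin{proof}
The index is homotopy invariant by Proposition \ref{prop:push}. Interleaving layers by $(m,i)\mapsto nm+i$, $0\le i<n$, identifies $M_n(\cA)$ with $\cA$ and fixes the layer $m=0$ of the first copy. It preserves $K$-classes by Lemma \ref{lem:iso}. Invertibility is an open condition, so by (K1) every class is represented by a controlled gapped family on $\Gamma$. Likewise, norm-continuous homotopies can be replaced by polygonal ones with controlled vertices.

For surjectivity, represent a given index by a controlled gapped $G$ on $\Gamma$, using Proposition \ref{prop:push}. Choose $r$ so that $G-E$ is supported on $\Gamma_r$. The family $(V_t\otimes1)_*G$ shows that $G$ and $(V_1\otimes1)_*G$ have the same index. By Lemma \ref{lem:iso} and Proposition \ref{prop:dil}(3), the latter has the same class as $\widetilde V_*G$, which is a family on $\ZZ^d$.

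For injectivity, let $H^0,H^1$ have the same index. Take $\zeta$ from Proposition \ref{prop:push} and represent it by a controlled gapped family. After stabilization, its ends are joined to $H^0$ and $H^1$ by polygonal homotopies. Concatenating and interleaving gives a controlled gapped homotopy $G$ on $\Gamma$ from $H^0$ to $H^1$. Choose $r$ so that $G-E$ is supported on $\Gamma_r$. Then $\widetilde V_*G$ is a homotopy on $\ZZ^d$ from $(V_1)_*H^0$ to $(V_1)_*H^1$. Finally, $(V_t)_*H^i$ joins $H^i$ to $(V_1)_*H^i$.
\end{proof}

For $\cR=\cR_{\rm b}$, controlled gapped families on $\ZZ^d$ are exactly the continuous maps to $\cI^{\rm fin}$. A family in $\cI^{\rm exp}$ or $\cI^{\rm loc}$ is a uniform norm limit of its finite-range truncations, so its index is defined and homotopy invariant. It is joined to a truncation of large range by a segment in the same space. Theorem \ref{thm:ctrl} and Lemma \ref{lem:brown} therefore prove Theorem \ref{thm:B} for these three spaces.

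\subsection{Technical lemmas}\label{sec:tech2}

Let $\phi(\tau)=\cos(\pi\tau/2)$ for $|\tau|\le1$, and $\phi=0$ otherwise. Then $\sum_{l\in\ZZ}\phi(\tau-l)^2=1$.

\begin{proof}[Proof of Proposition \ref{prop:push}]
Let $N_j\subset\KK_*(\cA_j(\Omega))$ be the subgroup of differences $\zeta|_0-\zeta|_1$ with $\zeta\in\KK_*(\cA_j(\Omega\times[0,1]))$. Fix $j\ge1$, and let $U$ be translation by $\be_j$.

\emph{Step 1: $\partial:\KK_n(\cA_j)\to\KK_{n-1}(\cA_{j-1})$ is onto, for every $\Omega$.}
Choose an injection $\beta:\ZZ\times\NN\to\NN$ of polynomial growth, and define an isometry
\[
\Phi\delta_{(x,m)}=\delta_{(x-x_j\be_j,\ \beta(x_j,m))}.
\]
Near $Y_{j-1}$ both $|x_j|$ and $m$ are bounded by a member of $\cR$, so $\Phi\cA_{j-1}\subset\cA_{j-1}$. By Lemma \ref{lem:iso}, $\Ad\Phi$ induces the identity on $\KK_*(\cA_{j-1})$. The operator $\Phi a\Phi^*$ lives on the hyperplane $x_j=0$. Translating a point of this hyperplane along $\be_j$ does not decrease its norm. Hence the orthogonal sum
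\[
\Psi(a)=\sum_{l\ge0}U^l\Phi a\Phi^*U^{-l}
\]
defines a homomorphism $\cA_{j-1}\to\cA_j^+$. It is the orthogonal sum of $\Ad\Phi$ and $\Ad U\circ\Psi$. By Lemma \ref{lem:iso}, $\Psi_*=\iota_*+\Psi_*$, where $\iota:\cA_{j-1}\to\cA_j^+$ is the inclusion. So $\iota_*=0$. The same holds for $\cA_j^-$, and (K2) gives the claim.

\emph{Step 2: $\ker\partial\subset N_j$.}
By (K2) and symmetry it suffices to treat classes coming from $\cA_j^+$. Let $v_0\delta_m=\delta_{2m}$ and $v_1\delta_m=\delta_{2m+1}$ on $\ell^2(\NN)$. For $\tau\ge0$ define the isometry
\[
W_\tau=\sum_{l\ge0}\phi(\tau-l)\,U^l\otimes v_{l\bmod2}.
\]
Let $a$ be controlled and supported near $Y_j^+$. On its support $x_j\ge-r(|x|)$. So for $l\ge0$ the point $y=x+l\be_j$ satisfies $|y|\ge|x|-r(|x|)$. It follows that $\jb x\le C\jb y$ and $l\le C\jb y$, with $C$ depending only on $r$.

The first bound shows that $W_\tau aW_\tau^*$ is controlled and supported near $Y_j$, uniformly in $\tau$. The second shows that each of its matrix elements vanishes for large $\tau$. We thus obtain a homomorphism
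\[
\cA_j^+(\Omega)\to\cA_j(\Omega\times[0,\infty])
\]
which is $\Ad W_0$ at $\tau=0$ and zero at $\tau=\infty$. By Lemma \ref{lem:iso}, $\Ad W_0$ induces the same map as the inclusion. This proves the claim.

\emph{Step 3: $\ker\partial^j=N_j$.}
The $K$-theory of $C(\Omega)$ is homotopy invariant, so $N_0=0$ and, by naturality, $N_j\subset\ker\partial^j$. Conversely, let $\partial^j\xi=0$. By induction, $\partial\xi=\eta|_0-\eta|_1$ for some $\eta$. Step 1 over $\Omega\times[0,1]$ gives $\zeta$ with $\partial\zeta=\eta$. Then $\xi-(\zeta|_0-\zeta|_1)$ lies in $\ker\partial$, so $\xi\in N_j$ by Step 2.

Step 1 shows that $\cN$ is onto. By Step 3, $\cN\xi_0=\cN\xi_1$ iff $\xi_0-\xi_1=\zeta|_0-\zeta|_1$ for some $\zeta$. Adding the constant class $\xi_0-\zeta|_0$ to $\zeta$ gives the stated form.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dil}]
Choose a concave $\varrho\in\cR$ with $\varrho(t)\ge2r(t+2)+3$, and put $q(x)=x_d\,\varrho(|x|)$ on $\RR^d$. Concavity gives $0\le t\varrho'(t)\le\varrho(t)$. So $q$ is locally Lipschitz, and almost everywhere
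\begin{equation}\label{eq:q}
\partial_dq\ge\varrho(|x|),\qquad|\nabla q|\le2\varrho(|x|).
\end{equation}
Let $\llbracket\cdot\rrbracket$ denote rounding toward zero. For $x=(x',x_d)\in\ZZ^d$ define
\[
p_t(x)=x_d+\int_0^1\llbracket t\,q(x+\sigma\be_d)\rrbracket\,d\sigma,\qquad
V_t\delta_x=\sum_{l\in\ZZ}\phi(p_t(x)-l)\,\delta_{(x',l)} .
\]
Clearly $V_0=1$. The function $p_t(x)$ is continuous in $t$ by dominated convergence. Indeed, $q$ is strictly increasing in $x_d$, which handles $t>0$, and $\llbracket\cdot\rrbracket$ is continuous at $0$.

The unit vector $V_t\delta_x$ is supported at the heights $\lfloor p_t(x)\rfloor$ and $\lceil p_t(x)\rceil$. With the integer $c=\llbracket t\,q(x+\be_d)\rrbracket$, monotonicity gives
\[
p_t(x)\le x_d+c<x_d+c+1\le p_t(x+\be_d).
\]
So these supports are disjoint, and $V_t$ is an isometry.

The displacement $p_t(x)-x_d$ is non-negative for $x_d\ge0$ and non-positive for $x_d<0$. Hence every site $y$ in the support of $V_t\delta_x$ has $|y|\ge|x|$. In particular, each matrix element in (2) is a finite sum, uniformly in $t$, and is continuous. If $|x-\tilde x|\le r_1(|x|)$, then \eqref{eq:q} gives
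\begin{equation}\label{eq:lip}
|p_t(x)-p_t(\tilde x)|\le r_1(|x|)\Big(1+2\varrho\big(|x|+r_1(|x|)+1\big)\Big)+2 .
\end{equation}
The right side is a member of $\cR$ evaluated at $|x|\le|y|$. This proves (2).

Rounding changes a number by less than $1$. So \eqref{eq:q} also gives
\[
p_1(x+\be_d)-p_1(x)\ge\varrho\big(\max(|x|-2,0)\big)-1\ge2r(|x|)+2 .
\]
On each vertical line, the numbers $p_1(x)+2m$ with $(x,m)\in\Gamma_r$ are therefore at least $2$ apart. Thus
\[
\widetilde V\delta_{(x,m)}=\sum_{l\in\ZZ}\phi(p_1(x)+2m-l)\,\delta_{(x',l)}
\]
defines an isometry satisfying (1). Any $y$ in the support of this vector is within $2r(|x|)+1$ of $(x',p_1(x))$, so $\jb x\le C\jb y$. Together with \eqref{eq:lip}, this proves (3).
\end{proof}

\section{The mobility gap regime}\label{sec:mg}

Here $\cR=\cR_{\rm s}$. Let $\cI^{\rm w}$ be the space of gapped weakly-local Hamiltonians, with the local topology for the constants $\|H^{-1}\|$ and $\|H\|_{\mu,1}$. Let $\cQ$ be the space of flat ones. Bounded families with continuous matrix elements and bounded constants $\|H\|_{\mu,1}$ are strongly continuous. If their kernels vanish, then $\sgn H_\omega$ is strongly continuous too, since the only discontinuity of $\sgn$ carries no spectral mass.

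\begin{lem}\label{lem:weak}
\begin{enumerate}
\item Controlled gapped families on $\ZZ^d$ are families in $\cI^{\rm w}$. Every family in $\cI^{\rm w}$ is a uniform norm limit of controlled ones.
\item If $H$ ranges over a uniform subset of $\cI^{\rm w}$, so does $\sgn H$.
\end{enumerate}
\end{lem}

\subsection{The proof of Theorem \ref{thm:B} for mobility gaps}

By Lemma \ref{lem:weak}(1) and Theorem \ref{thm:ctrl}, the index is a bijection on $[\Omega,\cI^{\rm w}]$, exactly as for $\cI^{\rm loc}$. By Lemma \ref{lem:weak}(2), the segment from $H$ to $\sgn H$ stays in $\cI^{\rm w}$. So the index is a bijection on $[\Omega,\cQ]$. In the two remaining spaces we define $\cN(H)=\cN(\sgn H)$. It remains to show that $\sgn$ induces bijections from $[\Omega,\cI^\Delta]$ and $[\Omega,\cI^{\rm mg}]$ to $[\Omega,\cQ]$.

First consider $\cI^\Delta$. It contains $\cQ$, because a function of a flat $Q$ is affine in $Q$. Put $\kappa_t(\lambda)=(1-t)\lambda+t\sgn\lambda$. Since $\delta\le1$, this function maps each of $(-\infty,-\delta]$ and $[\delta,\infty)$ into itself. So $g\circ\kappa_t$ is admissible in Definition \ref{def:spaces} whenever $g$ is. Also $\kappa_t(H)$ has zero kernel. Hence $\kappa_t(H)$ deforms any family in $\cI^\Delta$ to its sign.

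Now consider $\cI^{\rm mg}$. Let $D$ be multiplication by $\jb x^{-1}$. For $Q\in\cQ$ put
\[
G(Q)=\tfrac12(QD+DQ).
\]
This is a Hamiltonian in the given class. Self-adjointness gives
\[
\|Q_{xy}\|\le\|Q\|_{\mu,1}\jb{x-y}^{-\mu}\min(\jb x,\jb y),
\]
so $\|G(Q)\|_{\mu,0}\le\|Q\|_{\mu,1}$, and $G(Q)$ is local. Moreover,
\[
Q\,G(Q)=G(Q)\,Q=\tfrac12(D+QDQ)
\]
is positive and injective. Hence $\ker G(Q)=0$ and $\sgn G(Q)=Q$. So $G$ maps families in $\cQ$ to families in $\cI^{\rm mg}$, and it is a right inverse of $\sgn$.

Conversely, let $H\in\cI^{\rm mg}$ and $Q=\sgn H$. The local Hamiltonian $H_t=(1-t)H+tG(Q)$ commutes with $Q$, and
\[
QH_t=(1-t)|H|+\tfrac t2(D+QDQ)
\]
is positive and injective. Thus $\ker H_t=0$ and $\sgn H_t=Q$ for all $t$. This is a homotopy in $\cI^{\rm mg}$ from $H$ to $G(\sgn H)$, with uniform constants in families.

Finally, $\cI^{\rm loc}\subset\cI^{\rm mg}$ by Lemma \ref{lem:weak}(2), and all the inclusions in Theorem \ref{thm:B} preserve $\cN$. Lemma \ref{lem:brown} completes the proof. \qed

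\subsection{The proof of Lemma \ref{lem:weak}}

(1) If $H$ is controlled by $r\in\cR_{\rm s}$, then
\[
\|H_{xy}\|\jb{x-y}^\mu\le\|H\|(1+r(|x|))^\mu\le C_\mu\jb x .
\]
Conversely, a uniform subset of $\cI^{\rm w}$ satisfies, for all $\mu\ge1$ and $L\ge1$,
\begin{equation}\label{eq:tail}
\sum_{y:\,|y-x|>L}\|H_{xy}\|^2\le C_\mu\jb x^2L^{-\mu}.
\end{equation}
Given $\ve>0$, put $r(t)=1+\inf_\mu\big(C_\mu\ve^{-2}\jb t^{d+3}\big)^{1/\mu}$. Then $r\in\cR_{\rm s}$, and for $L=r(|x|)$ the sum in \eqref{eq:tail} is at most $\ve^2\jb x^{-d-1}$. Delete the matrix elements with $|x-y|>r(\max(|x|,|y|))$. What remains is a controlled family of Hamiltonians, and the deleted part has Hilbert--Schmidt norm $O(\ve)$.

(2) Suppose $\gamma\le|H|\le\gamma^{-1}$. Fix $x\ne y$ and put $L=|x-y|$. Obtain $H'$ from $H$ by deleting the matrix elements $(u,v)$ with $|u-v|>\sqrt L$ and $\min(|u|,|v|)\le|x|+L$. Estimating the Hilbert--Schmidt norm by \eqref{eq:tail}, we get for every $\mu$
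\[
\eta:=\|H-H'\|\le C'_\mu\jb x^{1+d/2}L^{-\mu}.
\]
Suppose $\eta\le\gamma/2$. The resolvent formula then gives $\|\sgn H-\sgn H'\|\le C\eta$. On $\gamma/2\le|\lambda|\le2/\gamma$, the binomial series for $\lambda(\lambda^2)^{-1/2}$ gives polynomials $f_n$ of degree at most $n$ with $|f_n-\sgn|\le Ce^{-cn}$. A chain of $n<\sqrt L$ non-zero matrix elements of $H'$ starting at $x$ has all its steps of length at most $\sqrt L$, by induction along the chain. It cannot reach $y$, so $f_n(H')_{xy}=0$. Therefore
\[
\|(\sgn H)_{xy}\|\le C\eta+Ce^{-c\sqrt L}.
\]
After enlarging $C$, this also holds when $\eta>\gamma/2$. All constants depend only on the uniform subset. So $\|\sgn H\|_{\mu,1+d/2}$ is bounded for each $\mu$, and \eqref{eq:interp} finishes the proof. \qed

\end{document}
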